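# DISTANCE IN PHASE SPACE BOUNDS THE OPTIMAL GEVREY EXPONENT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A sufficient condition for hypoellipticity in the Gevrey class $G^s$ is established for arbitrary sums of squares of analytic vector fields satisfying the bracket hypothesis. The condition is a lower bound for distances in phase space, measured in a corrected form of a metric proposed by Christ. The uncorrected condition is shown not to be sufficient. As an application, the exponent of Derridj and Zuily can be optimal only in the presence of singular curves of maximal type.

## 1. INTRODUCTION

Let $X_1,\dots,X_k$ be real vector fields with real analytic coefficients in an open set $U\subset\mathbb R^n$, satisfying the bracket hypothesis, and set $L=\sum_jX_j^2$. Write $G^s$ for the Gevrey class of order $s\ge1$, and $WF_s$ for the associated wave front set. As in [8], the *optimal exponent* of $L$ at $x$ is the infimum of those $s$ for which $Lu\in G^s$ near $x$ implies $u\in G^s$ near $x$.

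Let $p_j(x,\xi)=\langle X_j(x),\xi\rangle$, and let $H_j$ be the Hamiltonian vector field of $p_j$. For $I=(i_1,\dots,i_l)$ put $|I|=l$ and $p_I=H_{i_1}\cdots H_{i_{l-1}}p_{i_l}$, and let $H_I$ be the Hamiltonian vector field of $p_I$.

**Definition.** The *type* of $\rho=(x,\xi)$, where $\xi\ne0$, is the least $|I|$ for which $p_I(\rho)\neq0$. A *singular curve of type* $m\ge2$ is a nonconstant analytic curve in phase space, consisting of points of type $m$, whose tangent lies everywhere in the span of $H_1,\dots,H_k$.

If all covectors at $x$ have type at most $m$, then the optimal exponent is at most $m$. This is the theorem of Derridj and Zuily [11], which was microlocalized in [3]. Christ [8] found that for
$$\partial_x^2+x^{2(p-1)}\partial_{t_1}^2+x^{2(q-1)}\partial_{t_2}^2,\qquad 1\le p\le q,\tag{1.1}$$
the optimal exponent is $q/p$, although $m=q$. Many special classes have since been analyzed; see [4],[5],[7], and [6] for recent work in two variables. For operators of no special form, the only improvement on [11] known to us is that of Albano and Bove [2]: the exponent is less than $m$ if the deepest Poisson–Treves stratum is symplectic. That hypothesis fails for (1.1) when $p<q$.

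A general explanation was proposed in [9], in terms of a metric on phase space. We use the following normalization. Let $\Omega$ be an open set with compact closure in $U\times(\mathbb R^n\setminus0)$, such that every point of $\overline\Omega$ has type at most $m$, and let $\omega\Subset\Omega$ be open. For large $R$, the effective symbol at frequency $R$ is
$$\sigma_R(\rho)=\sum_{|I|\le m}|R\,p_I(\rho)|^{1/|I|}.$$
A *path* is an absolutely continuous curve $\gamma$ in $\overline\Omega$, together with a decomposition $\dot\gamma=\sum_jb_jH_j(\gamma)+e$, where $b$ and $e$ are integrable. Christ's distance is
$$\varrho_R(\omega,\Omega)=\inf\int\big(\sigma_R(\gamma)|b|+R|e|\big),$$
the infimum being taken over all paths from $\omega$ to $\partial\Omega$. The speculation of [9] is that $G^s$ hypoellipticity should correspond to the inequality $\varrho_R\ge cR^{1/s}$.

This metric charges $R\delta$ for a jump of length $\delta$. A wave packet, however, has amplitude about $e^{-R\delta^2}$ at distance $\delta$ from its center. We therefore modify the metric as follows.

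**Definition.** With $\rho'$ ranging over $U\times\mathbb R^n$, and over the same paths as above, set
$$\mu_R(\rho)=\inf_{\rho'}\big(\sigma_R(\rho')+R|\rho-\rho'|^2\big),\qquad d_R(\omega,\Omega)=\inf\int\Big(\mu_R(\gamma)|b|+\sqrt{R\mu_R(\gamma)}\,|e|\Big).$$

**Theorem 1.1.** *Let $s\ge1$, and suppose that $d_R(\omega,\Omega)\ge cR^{1/s}$ for some $c>0$ and all large $R$. If $u\in\mathcal D'(U)$ and $WF_s(Lu)\cap\overline\Omega=\emptyset$, then $WF_s(u)\cap\omega=\emptyset$.*

Nothing is assumed about the structure of the characteristic variety. Since $\mu_R\ge cR^{1/m}$, the hypothesis always holds with $s=m$, so the theorem contains [11] and [3].

It also produces intermediate exponents. Consider (1.1) with $p>1$ and $2p\le q+1$, near a characteristic point of type $q$. There
$$\mu_R\ge c(R^{1/q}+R|x|^{q-1})\ge cR^{p/q}|x|^{p-1},\qquad\sqrt{R\mu_R}\ge cR^{p/q}.$$
The fields $H_j$ fix the variables dual to $t$, and move $t$ with speed $O(|x|^{p-1})$. Any fixed displacement away from the characteristic variety costs $cR$. Hence $d_R\ge cR^{p/q}$, which gives the optimal exponent.

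For the original metric we obtain the proposed implication with a loss.

**Corollary 1.2.** *If $\varrho_R(\omega,\Omega)\ge cR^{\theta}$ for large $R$, where $\theta>\frac{m-1}{2m}$, then the conclusion of Theorem 1.1 holds with $\frac1s=\theta-\frac{m-1}{2m}$.*

In particular, an operator for which [9] predicts analytic hypoellipticity has optimal exponent less than $2$, however large $m$ may be. Some loss is unavoidable.

**Theorem 1.3.** *There is a sum of squares $L$ of polynomial vector fields in a neighborhood of $0\in\mathbb R^9$, with $m=2$, such that $\varrho_R(\omega,\Omega)\ge c(\omega,\Omega)R$ for all $\omega\Subset\Omega$, but $L$ is not $G^s$ hypoelliptic at $0$ for any $s<20/19$.*

Our last result gives a general reason for the occurrence of exponents below $m$.

**Theorem 1.4.** *Let $\rho_0$ have type $m\ge2$. Suppose that some neighborhood of $\rho_0$ contains no singular curve of type $m$. Then there is $s<m$ such that $WF_s(u)\subset WF_s(Lu)$ in a fixed neighborhood of $\rho_0$, for every distribution $u$.*

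*Consequently, if all covectors at $x_0$ have type at most $m$, and no singular curve of type $m$ lies over some neighborhood of $x_0$, then the optimal exponent at $x_0$ is strictly less than $m$.*

A symplectic stratum contains no singular curves, so this extends [2]. For (1.1) with $q\ge2$, a singular curve of type $q$ exists exactly when $p=1$, which is exactly when the optimal exponent equals $m$. The examples of [4] show that the gain in Theorem 1.4 can be arbitrarily small for fixed $m$ and $n$.

We prove no converse to Theorem 1.1 or 1.4. Moreover, at a point of type $m$ the hypothesis of Theorem 1.1 cannot hold for $s<2m/(m+1)$, so the theorem does not yield analytic hypoellipticity at characteristic points. For the operator of Theorem 1.3 we know only that the optimal exponent lies in $[20/19,4/3]$.

Several ideas are borrowed. The use of a distance function as an exponential weight is due to Agmon [1], and exponential weights for the FBI transform to Sjöstrand [15]. That wave packet transforms intertwine operators with their Hamiltonian flows goes back to Córdoba and Fefferman [10]. Smoothing along the flows of the vector fields is due to Hörmander [13].

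The letters $C$ and $c$ stand for positive constants, independent of the large parameter, which need not be the same at each occurrence.

## 2. WEIGHTED ESTIMATES FOR THE FBI TRANSFORM

Fix an open set $\Omega'\supset\overline\Omega$ satisfying the same hypotheses as $\Omega$. Fix $\chi\in C_0^\infty(\Omega')$ with $0\le\chi\le1$ and $\chi\equiv1$ near $\overline\Omega$. We assume $R$ to be large, and write $\sigma,\mu$ for $\sigma_R,\mu_R$. For $\nu>0$ define the vector-valued function
$$\mathbf v_\nu=\big(\nu^{-|I|}Rp_I\big)_{|I|\le m}.$$

**Lemma 2.1.** *The following hold in a neighborhood of $\overline{\Omega'}$.*

(a) *$cR^{1/m}\le\mu\le CR$ and $\sigma\le C\sqrt{R\mu}$. The function $\sqrt\mu$ is Lipschitz with constant $\sqrt R$.*

(b) *Fix $A<\infty$. If $\Psi$ is a composition of flows of the $H_j$ for total time at most $A/\mu(\rho)$, then $c\mu(\rho)\le\mu(\Psi\rho)\le C\mu(\rho)$.*

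*Proof.* Near $\overline{\Omega'}$ we have $cR^{1/m}\le\sigma\le CR$, while distant points $\rho'$ contribute at least $cR$ to the infimum defining $\mu$. This gives the bounds for $\mu$. The function $\sqrt\mu$ is an infimum of functions with Lipschitz constant $\sqrt R$.

Put $\nu=\mu(\rho)$. The inequalities $\sigma(\rho)\le C\sqrt{R\nu}$ and $\mu(\Psi\rho)\le C\nu$ are trivial unless $\nu/R$ is small. If it is, choose $\rho'$ with $\sigma(\rho')+R|\rho-\rho'|^2\le2\nu$. Then $|Rp_I(\rho)|\le(2\nu)^{|I|}+C\sqrt{R\nu}$, which completes (a).

Next, $|\mathbf v_\nu(\rho')|\le C$. Because $H_jp_I=p_{(j,I)}$ and $R\nu^{-m}\le C$, we have $|H_j\mathbf v_\nu|\le C\nu(1+|\mathbf v_\nu|)$. Gronwall's inequality gives $\sigma(\Psi\rho')\le C\nu$. Since $|\Psi\rho-\Psi\rho'|\le C|\rho-\rho'|$, it follows that $\mu(\Psi\rho)\le C\nu$. If $\mu(\Psi\rho)\le\nu$, the same argument applies to $\Psi^{-1}$ at the point $\Psi\rho$, and gives the lower bound. □

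*Proof of Corollary 1.2.* By (a), both $\sigma/\mu$ and $R/\sqrt{R\mu}$ are at most $C\sqrt{R/\mu}\le CR^{(m-1)/2m}$. Thus $\varrho_R\le CR^{(m-1)/2m}d_R$, and Theorem 1.1 applies. □

For $w\in\mathcal E'(U)$ and $\rho=(x,\xi)$ define
$$Tw(\rho)=\langle w,K_\rho\rangle,\qquad K_\rho(y)=e^{iR(x-y)\cdot\xi-R|x-y|^2/2}.$$
We use the standard characterization of $WF_s$: a point lies outside $WF_s(w)$ if and only if $|Tw|\le Ce^{-cR^{1/s}}$ in some neighborhood of it, for all $R\ge1$. Moreover $w\in G^s$ near $x$ if and only if no point of $WF_s(w)$ lies over $x$. See [15],[3] and Theorem 2.3 of [8].

For functions $F$ on phase space, $\|F\|$ denotes the $L^2$ norm, and
$$\mathcal DF=dF-iRF\,\xi\cdot dx .$$
An *$\varepsilon$-weight* is a Lipschitz function $\phi$, vanishing outside $\Omega$, such that $0\le\phi\le\varepsilon R$ and $|\nabla\phi|\le\varepsilon\sqrt{R\mu}$. Put $\psi=\chi e^\phi$. The symbol $\mathcal O$ will denote quantities bounded by a power of $R$, uniformly in $\phi$. The power may depend on the distribution under consideration.

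**Lemma 2.2.** *There exist $C,\varepsilon_0>0$ such that for $\varepsilon\le\varepsilon_0$, for every $w\in\mathcal E'(U)$, for $R\ge R(\varepsilon)$, and for every $\varepsilon$-weight,*
$$\|\mu^{i-1}\psi\,(TX_jw-H_jTw)\|\le C\varepsilon^2\|\mu^{i}\psi\,Tw\|+\mathcal O,\qquad i=0,1,\tag{2.1}$$
$$\|(\mu/R)^{1/2}\psi\,\mathcal DTw\|\le C\varepsilon\|\mu\psi\,Tw\|+\mathcal O.\tag{2.2}$$

*Proof.* Put $\Lambda=\varepsilon\sqrt{R\mu}$, so that $\Lambda\ge\sqrt R$ for large $R$. Let $\delta>0$ be a small constant, independent of $\varepsilon$. We consider only $\rho\in\operatorname{supp}\chi$ and integers $l\le\delta R$.

For $l\ge1$ let $\Lambda_l=\Lambda+\sqrt{Rl}$. Let $\mathcal A_lF(\rho)$ be the quadratic mean of $F$ over the ball with center $\rho$ and radius $r_l=l/\Lambda_l(\rho)$, and let $\mathcal A_0F=|F|$. These balls lie in $\Omega'$, since $r_l\le\sqrt\delta$. On such a ball, $\Lambda$ differs from $\Lambda(\rho)$ by at most $\varepsilon Rr_l\le\varepsilon\sqrt{Rl}$. Hence $r_l$ varies there by a bounded factor, $\mu(\rho)\le4l\mu$, and $|\phi-\phi(\rho)|\le2l$. By Fubini's theorem,
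$$\|\chi\mu^i\mathcal A_lF\|\le C(l+1)\|\mu^iF\|_{L^2(\Omega')},\qquad i=0,1.\tag{2.3}$$

Define the moments $M_\alpha(\rho)=\langle w,(y-x)^\alpha K_\rho\rangle$. The entire function $\Gamma(\zeta)=\langle w,e^{R\zeta\cdot(y-x)}K_\rho\rangle$ satisfies
$$\partial^\alpha\Gamma(0)=R^{|\alpha|}M_\alpha,\qquad|\Gamma(\zeta)|=e^{R|\operatorname{Re}\zeta|^2/2}\,|Tw(x+\operatorname{Re}\zeta,\ \xi-\operatorname{Im}\zeta)|.\tag{2.4}$$
Since $Rr_l^2\le l$, Cauchy's inequalities in the ball of radius $r_l$ give
$$e^\phi|M_\alpha|\le(C\Lambda_l/R)^l\,\mathcal A_l(e^\phi Tw),\qquad l=|\alpha|\ge1.\tag{2.5}$$

The components of $\mathcal DTw$ are $R$ times first moments, up to factors of modulus one. Thus $e^\phi|\mathcal DTw|\le C\Lambda\,\mathcal A_1(e^\phi Tw)$. Outside $\Omega$ we have $\phi=0$ and $Tw=\mathcal O$, so (2.2) follows from (2.3).

Transposing $X_j$ and differentiating $K_\rho$, one finds that $TX_jw-H_jTw=\langle w,\Theta K_\rho\rangle$, where $\Theta(y)=RB(y)-\operatorname{div}X_j(y)$ and
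$$B(y)=i\big[p_j(y,\xi)-p_j(x,\xi)-\partial_xp_j(x,\xi)\cdot(y-x)\big]+\big(X_j(y)-X_j(x)\big)\cdot(y-x).$$
The function $B$ is analytic, uniformly in $\rho$, and vanishes to second order at $y=x$.

Replace $\Theta$ by its Taylor polynomial at $x$ of degree $N=\lfloor\delta R\rfloor$. For $|y-x|\le r_0$, with $r_0$ small and fixed, the remainder and its derivatives of any fixed order are $O(R2^{-N})$. For $|y-x|\ge r_0$ the polynomial is at most $CR(C+C|y-x|)^N$, with similar bounds for its derivatives, and this is dominated by the Gaussian factor if $\delta$ is small. The error committed is therefore $e^{-c_1R}\mathcal O$ for some $c_1>0$. After multiplication by $e^\phi$ it is $\mathcal O$, provided that $\varepsilon_0\le c_1$.

The Taylor coefficients of order $l$ of $B$ and of $\operatorname{div}X_j$ are $O(C^{l+1})$. The quotient $\Lambda_l/R\le C\varepsilon+\sqrt\delta$ is as small as we please. Also $\Lambda_l^2/R\le4l\varepsilon^2\mu$ and $1\le\varepsilon^2\mu$. Because $B$ has no terms of order less than $2$, (2.5) gives
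$$e^\phi|TX_jw-H_jTw|\le C\varepsilon^2\mu\sum_{l=0}^N2^{-l}\mathcal A_l(e^\phi Tw)+\mathcal O.$$
Now (2.1) follows from (2.3). □

## 3. GEVREY REGULARITY

By Lemma 2.2, $T$ transforms $L$ into $\sum H_j^2$, up to small errors. This operator is not subelliptic on phase space. The following inequality, valid for arbitrary functions, takes the place of a subelliptic estimate.

**Lemma 3.1.** *For large $R$, every Lipschitz function $F$ supported in $\operatorname{supp}\chi$ satisfies*
$$\|\mu F\|\le C\sum_j\|H_jF\|+C\|(\mu/R)^{1/2}\mathcal DF\|.$$

We first deduce the theorem from it.

*Proof of Theorem 1.1.* After multiplication by a cutoff function we may assume that $u\in\mathcal E'(U)$. Let $d(\rho)$ be the infimum of the lengths of all paths from $\rho$ to $\partial\Omega$, measured as in the definition of $d_R$, and let $d=0$ outside $\Omega$. Then $d$ is Lipschitz, and almost everywhere $|H_jd|\le\mu$ and $|\nabla d|\le\sqrt{R\mu}$. Fix a small $\varepsilon$, and set
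$$\phi=\min(\varepsilon d,\ c_2R^{1/s}).$$
If $c_2>0$ is sufficiently small, then $\phi$ is an $\varepsilon$-weight, $\phi=c_2R^{1/s}$ on $\omega$, and $\|\psi\,TLu\|=\mathcal O$.

Write $V=Tu$, $V_j=TX_ju$, $F=\psi V$, and
$$\mathcal M=\|\mu F\|,\qquad\mathcal N^2=\sum_j\|\psi V_j\|^2.$$
Put $E_j=V_j-H_jV$ and $E_j'=TX_j^2u-H_jV_j$. By (2.1), and because $\phi=0$ on the support of $\nabla\chi$,
$$\|\psi E_j\|+\|(H_j\psi)V\|\le C\varepsilon\mathcal M+\mathcal O,\qquad\|\mu^{-1}\psi E_j'\|\le C\varepsilon\mathcal N+\mathcal O.$$
Hence $\|H_jF\|\le\mathcal N+C\varepsilon\mathcal M+\mathcal O$. By (2.2) and the bound for $\nabla\phi$, we also have $\|(\mu/R)^{1/2}\mathcal DF\|\le C\varepsilon\mathcal M+\mathcal O$. For small $\varepsilon$, Lemma 3.1 therefore gives
$$\mathcal M\le C\mathcal N+\mathcal O.\tag{3.1}$$

Pair the identity $TLu=\sum_j(H_jV_j+E_j')$ with $\psi^2V$. Each $H_j$ is divergence free, so
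$$\langle\psi\,TLu,F\rangle=-\sum_j\big\langle\psi V_j,\ \psi V_j-\psi E_j+2(H_j\psi)V\big\rangle+\sum_j\langle\psi E_j',F\rangle .$$
Consequently $\mathcal N^2\le C\varepsilon\mathcal M\mathcal N+(\mathcal M+\mathcal N)\mathcal O$. Together with (3.1), this shows that $\mathcal M=\mathcal O$ if $\varepsilon$ is small. Thus $\|Tu\|_{L^2(\omega)}\le e^{-c_2R^{1/s}}\mathcal O$. The mean value inequality for the function $\Gamma$ of (2.4), on balls of radius $R^{-1/2}$, converts this to a pointwise bound on compact subsets of $\omega$. □

*Proof of Lemma 3.1.* Let $\nu$ be a power of $2$ with $cR^{1/m}\le\nu\le CR$, and let $S_\nu=\{\rho\in\operatorname{supp}\chi:\nu\le\mu(\rho)<2\nu\}$. We claim that any function $G$, differentiable at $\rho\in S_\nu$, satisfies there
$$|G|\le C\sum_{|I|\le m}\nu^{-|I|}|H_IG|+C(R\nu)^{-1/2}|\mathcal DG|.\tag{3.2}$$

Let $c_0$ be small, and let $\eta\in\mathbb R^{2n}$ satisfy $|\eta|\le c_0\sqrt{\nu/R}$. By the definition of $\mu$ we have $\sigma(\rho+\eta)\ge\nu/2$, so $|\mathbf v_\nu(\rho+\eta)|\ge c$. The second derivatives of $\mathbf v_\nu$ are $O(R/\nu)$. For small $c_0$, Taylor's formula therefore gives
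$$|\mathbf v_\nu(\rho)+\nabla\mathbf v_\nu(\rho)\cdot\eta|\ge c/2.\tag{3.3}$$
In proving (3.2) we may assume that $|\mathcal DG|<c_0\sqrt{R\nu}\,|G|$. Write $\mathcal DG/G=(\theta_x,\theta_\xi)$, and take $\eta=R^{-1}\operatorname{Im}(-\theta_\xi,\theta_x)$. Since $p_I$ is linear in $\xi$, we have $H_IG=iRp_IG+\langle\mathcal DG,H_I\rangle$. Therefore
$$\operatorname{Im}(H_IG/G)=R(p_I+\nabla p_I\cdot\eta),$$
and (3.2) follows from (3.3).

We shall apply (3.2) to an average of $F$. Let $\mathfrak f$ be the free nilpotent Lie algebra of step $m$ with generators $Y_1,\dots,Y_k$. By Chow's theorem and Sard's theorem, there are indices $j_1,\dots,j_N$ such that $t\mapsto\exp(t_1Y_{j_1})\cdots\exp(t_NY_{j_N})$ is a submersion on some ball $\mathcal B\subset\mathbb R^N$. This means that for $t\in\mathcal B$ the elements
$$w_i(t)=e^{t_1\operatorname{ad}Y_{j_1}}\cdots e^{t_{i-1}\operatorname{ad}Y_{j_{i-1}}}Y_{j_i}$$
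span $\mathfrak f$. So each bracket $Y_I$ with $|I|\le m$ equals $\sum_ic_{Ii}(t)w_i(t)$, with smooth coefficients.

Fix a nonnegative $\kappa\in C_0^\infty(\mathcal B)$ with integral $1$, and set
$$F\circ\Psi_t=e^{t_1H_{j_1}/\nu}\cdots e^{t_NH_{j_N}/\nu}F,\qquad F_\nu=\int\kappa(t)\,F\circ\Psi_t\,dt .$$
Then $\partial_{t_i}(F\circ\Psi_t)=W_i(F\circ\Psi_t)$, where $W_i$ is the vector field given by the formula for $w_i$ with $H_j/\nu$ in place of $Y_j$. By Taylor's formula in $1/\nu$,
$$\nu^{-|I|}H_I=\sum_ic_{Ii}(t)W_i+O(\nu^{-m-1}).$$
Integrating by parts in $t$, we obtain
$$\nu^{-|I|}H_IF_\nu=\int\kappa_I(t)\,(F\circ\Psi_t-F)\,dt+O\Big(\nu^{-m-1}\int\kappa\,|\nabla F|\circ\Psi_t\,dt\Big),\tag{3.4}$$
where $\kappa_I=-\sum_i\partial_{t_i}(\kappa c_{Ii})$ has integral zero.

By Lemma 2.1(b), all the trajectories involved that issue from $S_\nu$ remain in $S_\nu^*=\{c\nu\le\mu\le C\nu\}$. The flows preserve Lebesgue measure, so
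$$\|F\circ\Psi_t-F\|_{L^2(S_\nu)}\le C\nu^{-1}\sum_j\|H_jF\|_{L^2(S^*_\nu)}.$$
This bounds $F-F_\nu$ and the main term of (3.4). The flows also preserve $\xi\cdot dx$, so $\mathcal D(F\circ\Psi_t)=\Psi_t^*\mathcal DF$. Hence $\|\mathcal DF_\nu\|_{L^2(S_\nu)}\le C\|\mathcal DF\|_{L^2(S_\nu^*)}$. Finally, $\nu^{-m}|\nabla F|\le CR^{-1}|\mathcal DF|+C|F|$.

Applying (3.2) to $G=F_\nu$, we conclude that
$$\nu\|F\|_{L^2(S_\nu)}\le C\Big\|\sum_j|H_jF|+(\mu/R)^{1/2}|\mathcal DF|+|F|\Big\|_{L^2(S_\nu^*)}.$$
The sets $S_\nu^*$ have bounded overlap. Square and sum over $\nu$. The term $\|F\|$ can then be absorbed, since $\mu\ge cR^{1/m}$. □

## 4. SINGULAR CURVES

In this section we prove Theorem 1.4. Let $K$ be a closed ball centered at $\rho_0$, on which the type is at most $m$ and which contains no singular curve of type $m$. Write $\mathcal H$ for the span of the $H_j$. We use the basic properties of bounded subanalytic sets [12], in particular that a positive function of $r>0$ defined in terms of such sets exceeds a power of $r$ as $r\to0$.

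Let $Z_{2n}$ be the set of points of $K$ of type $m$. Suppose that a compact subanalytic set $Z_d$ of dimension at most $d$ has been defined. Let $M_d$ be the set of points near which $Z_d$ is an analytic manifold of dimension $d$, on which $\mathcal H$ and $\mathcal H\cap TZ_d$ have constant dimensions. Then $Z_{d-1}=Z_d\setminus M_d$ is compact and subanalytic, of dimension at most $d-1$. The process ends with $Z_{-1}=\emptyset$.

On each $M_d$ we have $\mathcal H\cap TM_d=0$. Indeed, an integral curve of a nonvanishing local analytic section of this bundle would be a singular curve of type $m$.

**Lemma 4.1.** *There exist $N$ and maps $\pi_d$ with the following property for all small $r$. If $\operatorname{dist}(\rho,Z_{d-1})\ge r$ and $\operatorname{dist}(\rho,Z_d)\le r^N$, then $\pi_d$ is defined and smooth near $\rho$, and*
$$|\nabla\pi_d(\rho)|\le r^{-N},\qquad|\pi_d(\rho)-\rho|+\sum_j|H_j\pi_d(\rho)|\le r^{-N}\operatorname{dist}(\rho,Z_d).$$

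*Proof.* On $M_d$, let $Q$ be the projection onto $\mathcal H$ with kernel $TM_d\oplus(\mathcal H+TM_d)^\perp$. Near $M_d$, let $\rho^*$ be the point of $M_d$ nearest to $\rho$, and set
$$\pi_d(\rho)=\rho-Q(\rho^*)(\rho-\rho^*).$$
At points of $M_d$ this map is the identity, and its differential is $1-Q$, so $H_j\pi_d=0$ there.

The set of points of $M_d$ at distance at least $r/2$ from $Z_{d-1}$ is compact. Hence for some $\theta>0$, the map $\pi_d$ is smooth in the $\theta$-neighborhood of this set, with first and second derivatives bounded by $1/\theta$. By subanalyticity, $\theta$ may be taken to be a power of $r$. The mean value theorem gives the stated bounds. □

*Proof of Theorem 1.4.* Let $\omega\Subset\Omega\Subset\operatorname{int}K$. We show that $d_R(\omega,\Omega)\ge R^{1/m+\varepsilon}$ for large $R$, where $\varepsilon>0$ depends only on $K$. Theorem 1.1 then gives the first assertion. The second follows by compactness of the cosphere at $x_0$, since Theorem 1.1 applies with $s=m-1$ at points of lower type.

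Set $r_{-1}=R^{-2\varepsilon}$, and $r_d=r_{d-1}^{N+3}$ for $0\le d\le2n$. Consider a path of length at most $R^{1/m+\varepsilon}$. Since $\mu\ge cR^{1/m}$ and $m\ge2$, for small $\varepsilon$ we have
$$\int|b|\le CR^\varepsilon\le r_{-1}^{-1},\qquad\int|e|\le CR^{\varepsilon-1/4}\le r_{2n}/8.\tag{4.1}$$
We prove the following by descending induction on $d$.

$(A_d)$ *Any portion of the path that stays at distance at least $r_d/2$ from $Z_d$ has diameter at most $r_d/4$.*

Let $d=2n$. By Łojasiewicz's inequality, $\sum_{|I|<m}|p_I|\ge c\operatorname{dist}(\cdot,Z_{2n})^{N'}$ on $K$ for some $N'$. On the portion in question, therefore,
$$\mu\ge c\min\big(Rr_{2n}^2,\ (Rr_{2n}^{N'})^{1/(m-1)}\big)\ge R^{1/m+1/(2m^2)},$$
if $\varepsilon$ is small. Hence $\int|b|\le R^{\varepsilon-1/(2m^2)}$ there. For small $\varepsilon$, this and (4.1) give $(A_{2n})$.

Assume $(A_d)$, and take a portion at distance at least $r_{d-1}/2$ from $Z_{d-1}$. If it stays at distance at least $r_d/2$ from $Z_d$, then $(A_d)$ applies. Otherwise it stays within distance $r_d$ of $Z_d$, because $(A_d)$ forbids any passage between the distances $r_d/2$ and $r_d$. Lemma 4.1 then applies along the whole portion, with $r=r_{d-1}/2$. Comparing $\gamma$ with $\pi_d\circ\gamma$ and using (4.1), we find that the diameter is at most
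$$Cr_{d-1}^{-N}\Big(r_d+r_d\int|b|+\int|e|\Big)\le Cr_{d-1}^2\le r_{d-1}/4 .$$
This proves $(A_{d-1})$.

The statement $(A_{-1})$ says that the entire path has diameter at most $R^{-2\varepsilon}/4$. For large $R$ it therefore cannot join $\omega$ to $\partial\Omega$. □

## 5. GEVREY IRREGULARITY

We now prove Theorem 1.3. Let $Z=(x,y,v,t,z)$ be coordinates in $(\mathbb R^2)^4\times\mathbb R$, and let $U=\{|x|<\frac12,\ |y|<1,\ |v_1|<1\}$. Begin with the Heisenberg vector fields
$$X_1=\partial_{x_1}-x_2\partial_z,\quad X_2=\partial_{x_2}+x_1\partial_z,\quad X_3=\partial_{y_1}-y_2\partial_z,\quad X_4=\partial_{y_2}+y_1\partial_z,$$
$$X_5=\partial_{v_1}+v_2\partial_z,\quad X_6=\partial_{v_2},\quad X_7=\partial_{t_1}+t_2\partial_z,\quad X_8=\partial_{t_2}.$$
Define
$$g=|x|^2+|y|^4,\qquad a=|x|^2|y|^2,\qquad f=gv_2+at_2,\qquad h=g\,(v_1^2+g).$$
Put $X_9=f\partial_z$, $X_{10}=(1-x_1)h\partial_z$, $X_{11}=x_2h\partial_z$, and $L=\sum_{j=1}^{11}X_j^2$. The characteristic variety is the symplectic manifold
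$$\Sigma=\{p_1=\dots=p_8=0,\ x=y=0\},$$
and all its points have type $2$.

Let $\varphi=a/g$, $\mathcal E=\frac12(x\cdot\partial_x+y\cdot\partial_y)$, and $\varphi'=\mathcal E\varphi=\varphi|x|^2/g$. As functions of $(x,|y|^2)$, both $\varphi$ and $\varphi'$ are homogeneous of degree one and smooth away from the origin. They are therefore Lipschitz.

The example is designed as follows. The flow of $H_9$ moves $v_1$ cheaply over short distances, and drags $t_1$ along at the rate $\varphi$. To make net progress in $t_1$, one must change $|x|$ between the forward and backward strokes. Christ's metric charges about $R|x|$ for doubling $|x|$. The operator achieves this by about $R|x|^2$ unit changes of angular momentum, each at logarithmic cost.

**Proposition 5.1.** *For this operator, $\varrho_R(\omega,\Omega)\ge c(\omega,\Omega)R$ whenever $\omega\Subset\Omega$.*

*Proof.* Write $p=(p_1,\dots,p_{11})$. By compactness of $\overline\omega$, it suffices to show that $\int(|p||b|+|e|)$ has a positive lower bound over all paths from a given point $\rho_0$ to the boundary of a given small ball about $\rho_0$. This is clear unless $\rho_0\in\Sigma$. In that case the variable $\zeta$ dual to $z$ does not vanish near $\rho_0$.

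Introduce the guiding center $\hat Z=Z+\sum_{j\le8}c_jX_j(Z)$, where
$$(c_1,\dots,c_8)=\zeta^{-1}\big(-\tfrac12p_2,\ \tfrac12p_1,\ -\tfrac12p_4,\ \tfrac12p_3,\ p_6,\ -p_5,\ p_8,\ -p_7\big).$$
For $i,j\le8$ we have $H_ic_j=-\delta_{ij}$, so that $H_i\hat Z=O(|p|)$. If $q(Z)$ is independent of $z$, the Hamiltonian field of $\zeta q$ sends $\hat Z$ to $\mathcal X_q(\hat Z)+O(|p|)$, where
$$\mathcal X_q=q\partial_z+\tfrac12(q_{x_2}X_1-q_{x_1}X_2+q_{y_2}X_3-q_{y_1}X_4)+q_{v_1}X_6-q_{v_2}X_5+q_{t_1}X_8-q_{t_2}X_7 .$$
Moreover $|f|+h=O(|p|)$, both at $Z$ and at $\hat Z$. Along any path, therefore,
$$\dot{\hat Z}=b'\mathcal X_f(\hat Z)+b''\mathcal X_h(\hat Z)+O(|p||b|+|e|),\qquad|b'|+|b''|\le C|b|.\tag{5.1}$$

Modulo multiples of the generators of rotations in $x$ and in $y$,
$$\mathcal X_f=-g\partial_{v_1}-a\partial_{t_1}-\big(g\varphi't_2+O(|f|)\big)\partial_z,\qquad\mathcal X_h=2gv_1\partial_{v_2}+O(h)\partial_z .$$
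Consider the five locally Lipschitz, rotation invariant functions
$$t_2,\qquad v_1^3,\qquad(v_2+\varphi t_2)^3,\qquad t_1-\varphi v_1,\qquad z-\varphi't_2v_1 .$$
Since $f=g(v_2+\varphi t_2)$ and $gv_1^2\le h$, the derivatives of each of them along $\mathcal X_f$ and $\mathcal X_h$ are $O(|f|+h)$. Let $G_1,\dots,G_5$ be their values at $\hat Z$, and let $G_6=\zeta$. By (5.1), the function
$$G=|p|^2+\sum_{i=1}^6|G_i-G_i(\rho_0)|$$
changes along any path at the rate $O(|p||b|+|e|)$. On $\Sigma$ the $G_i$ reduce to $t_2,v_1^3,v_2^3,t_1,z,\zeta$, which separate points. Thus $G$ vanishes only at $\rho_0$, and the lower bound follows. □

**Proposition 5.2.** *If $s<20/19$, then $L$ is not $G^s$ hypoelliptic at $0$.*

Let $\lambda$ be a large power of $2^{20}$, and set
$$\delta=\lambda^{-1/20},\qquad\kappa_0=\lambda\delta\log^2\lambda .$$
Let $\mathcal F$ be the unitary Fourier transform from variables $(\alpha,\beta)$ to $(v_2,t_2)$, with kernel $\frac\lambda{2\pi}e^{-i\lambda(v_2\alpha+t_2\beta)}$. We seek solutions of the form
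$$u=e^{i\lambda z+\kappa t_1}\,\mathcal F\big(e^{-\kappa\beta}F\big),\tag{5.2}$$
where $F(x,y,v_1,\alpha,\beta)$ is defined on $D=\{|x|<\frac12,\ |y|<1,\ |v_1|<1\}\times\mathbb R^2$. The equation $Lu=0$ becomes $P_\kappa F=0$, where
$$P_\kappa=-\sum_{j\le4}\tilde X_j^2-(\partial_{v_1}+\partial_\alpha)^2-\partial_\beta^2-(Y-\kappa a)^2+\lambda^2\big(\alpha^2+\beta^2+(1-2x_1+|x|^2)h^2\big).$$
Here $Y=g\partial_\alpha+a\partial_\beta$, and $\tilde X_j$ is $X_j$ with $\partial_z$ replaced by $i\lambda$.

We realize $P_\kappa$ by its sesquilinear form, with Dirichlet conditions. The form domain is independent of $\kappa$. It embeds compactly in $L^2(D)$ by Hörmander's estimate [13], because the vector fields involved satisfy the bracket hypothesis and $\alpha^2+\beta^2\to\infty$.

Use polar coordinates $(r,\theta)$ for $x$ and $(r',\theta')$ for $y$. Put $n'=\lambda\delta^3$, and restrict $P_\kappa$ to the invariant subspace of functions
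$$F=\sum_{n\in\mathbb Z}F_n(r,r',v_1,\alpha,\beta)\,e^{-in\theta-in'\theta'}.$$
Then
$$(P_\kappa F)_n=P_{\kappa,n}F_n-\lambda^2rh^2(F_{n-1}+F_{n+1}).\tag{5.3}$$
The real operator $P_{\kappa,n}$ is obtained from $P_\kappa$ by deleting $-2x_1$ and replacing $-\sum\tilde X_j^2$ by
$$-\partial_r^2-r^{-1}\partial_r+(n/r-\lambda r)^2-\partial_{r'}^2-r'^{-1}\partial_{r'}+(n'/r'-\lambda r')^2 .$$
Let $\mathcal C$ be the cone of all $F$ for which every $F_n$ is nonnegative.

**Lemma 5.3.** *For large $\lambda$ there exist $\kappa\in(0,\kappa_0]$ and a nonzero $F\in\mathcal C$, in the form domain, such that $P_\kappa F=0$.*

*Proof.* Fix $A$, depending on $\lambda$, so large that the following holds for $0\le\kappa\le\kappa_0$. Each $(P_{\kappa,n}+A)^{-1}$ exists and preserves positivity, by the weak maximum principle, and the bounded coupling term in (5.3) can be treated by a Neumann series. Then $B_\kappa=(P_\kappa+A)^{-1}$ is compact and preserves $\mathcal C$.

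The operator $B_\kappa$ depends continuously on $\kappa$ in norm, and hence so does its spectral radius. For $\kappa=0$ the radius is less than $1/A$, because $P_0\ge\lambda$. If it equals $1/A$ for some $\kappa\le\kappa_0$, we are done. Indeed, by the Kreĭn–Rutman theorem [14], a positive spectral radius of a compact operator preserving a generating closed cone is an eigenvalue, with an eigenvector in the cone.

Suppose not. Then the radius is less than $1/A$ for $\kappa=\kappa_0$, so $P_{\kappa_0}^{-1}=\sum_{l\ge0}A^lB_{\kappa_0}^{l+1}$ preserves $\mathcal C$. Let $F=P_{\kappa_0}^{-1}\Phi$, where $\Phi\in\mathcal C$ is smooth and compactly supported. The $F_n$ are nonnegative and, by ellipticity, smooth where $g>0$. They satisfy
$$P_{\kappa_0,n}F_n\ge\Phi_n+\lambda^2rh^2F_{n\pm1}.\tag{5.4}$$
We derive a contradiction by following $F$ around a closed loop.

Put $n_0=\lambda\delta^6$. For $n_0\le n\le2n_0$, let $r_n=\sqrt{n/\lambda}$, and let $\varphi_n$ be the value of $\varphi$ at $r=r_n$, $r'=\delta^{3/2}$. Then
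$$\varphi_{2n_0}-\varphi_{n_0}=\delta^3/6,\qquad|\varphi_{n+1}-\varphi_n|+|r_{n+1}-r_n|\le C\delta^{17}.$$
Replace the coordinate $v_1$ by $\bar v=v_1-\alpha$. For $|\tau|\le\delta^2$, let $Q(n,\tau)$ be the box
$$|r-r_n|,\ |r'-\delta^{3/2}|,\ |\alpha|,\ |\beta|\le\lambda^{-1/2},\qquad|\bar v-\tau|\le\delta^6\lambda^{-1/2}.$$
Set $\tilde F_n=e^{\kappa_0\varphi_n\bar v}F_n$. Acting on $\tilde F_n$, the operators $\partial_{v_1}+\partial_\alpha$ and $Y-\kappa_0a$ become, respectively,
$$\partial_\alpha\qquad\text{and}\qquad g(\partial_\alpha-\partial_{\bar v})+a\partial_\beta+\kappa_0g(\varphi_n-\varphi).$$

On the concentric box $4Q(n,\tau)$ we have $g\approx\delta^6$ and $|\varphi-\varphi_n|\le C\lambda^{-1/2}$. There also $\lambda h^2\le C$, with $\lambda h^2\ge c$ when $|\tau|=\delta^2$. The two squares $(n/r-\lambda r)^2$ and $(n'/r'-\lambda r')^2$ are $O(\lambda)$. Hence, when $Q=Q(n,\tau)$ is rescaled to unit size, the conjugate $\mathcal P$ of $\lambda^{-1}P_{\kappa_0,n}$ is uniformly elliptic with bounded coefficients on $4Q$. Comparison with the usual Hopf barriers shows that any smooth $G\ge0$ with $\mathcal PG\ge0$ on $4Q$ satisfies
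$$\min_{2Q}G\ge c\min_QG,\qquad\min_QG\ge c\min_{Q/2}\mathcal PG .$$

Write $\ell(n,\tau)=\min_{Q(n,\tau)}\tilde F_n$. By the first of these inequalities,
$$\ell(n,\tau')\ge c\,\ell(n,\tau)\quad\text{if }|\tau-\tau'|\le\delta^6\lambda^{-1/2}.\tag{5.5}$$
Now let $|\tau|=\delta^2$, and let $\tilde n=n\pm1$ lie in $[n_0,2n_0]$. The box $Q(n,\tau)$ contains $\frac12Q(\tilde n,\tau)$, and $\kappa_0(\varphi_{\tilde n}-\varphi_n)\bar v$ varies on it by $o(1)$. The second inequality and (5.4) give
$$\ell(\tilde n,\tau)\ge c\,\delta^3\,e^{\kappa_0\tau(\varphi_{\tilde n}-\varphi_n)}\,\ell(n,\tau).\tag{5.6}$$

Choose $\Phi$ with $\Phi_{n_0}>0$ on $Q(n_0,\delta^2)$, so that $\ell(n_0,\delta^2)>0$. Starting from $(n_0,\delta^2)$, raise $n$ to $2n_0$, move $\tau$ to $-\delta^2$, lower $n$ to $n_0$, and move $\tau$ back to $\delta^2$. This takes $O(\lambda\delta^6)$ applications of (5.5) and (5.6). The exponential factors in (5.6) have product $\exp(\kappa_0\delta^5/3)$. Therefore
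$$\ell(n_0,\delta^2)\ge\exp\Big(\tfrac13\lambda\delta^6\log^2\lambda-C\lambda\delta^6\log\lambda\Big)\,\ell(n_0,\delta^2),$$
which is impossible for large $\lambda$. □

*Proof of Proposition 5.2.* Take $\kappa$ and $F$ from Lemma 5.3, normalized so that $\|gF\|=1$. The real part of the identity $\langle P_\kappa F,F\rangle=0$, together with $a\le g$, gives
$$\|\partial_\beta F\|+\|YF\|+\lambda\|\beta F\|+\lambda\|hF\|\le C\kappa_0 .\tag{5.7}$$
The uncertainty inequality in $\beta$ then gives $\|F\|\le C\lambda^{1/2}$.

Next pair the equation with $e^{2\vartheta}F$, where $\vartheta=\kappa\min(|\beta|,M)$. This gives $\lambda\|\beta e^\vartheta F\|\le C\kappa_0\|e^\vartheta F\|$. Since $\kappa_0/\lambda\to0$, at least half of the mass of $e^\vartheta F$ lies where $|\beta|\le1$. Letting $M\to\infty$, we obtain $\|e^{\kappa|\beta|}F\|\le2e^{\kappa_0}\|F\|$. Thus (5.2) defines a solution $u$ of $Lu=0$ in $U$. For a fixed ball $B\subset U$ centered at $0$,
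$$\|u\|_{L^2(B)}\le e^{C\kappa_0}.\tag{5.8}$$

For a lower bound, note that by (5.7) the norms of
$$\beta\,gF,\qquad(v_1^2+g)\,gF,\qquad v_2\mathcal F(gF),\qquad t_2\mathcal F(gF)$$
are all $O(\kappa_0/\lambda)$. So as $\lambda\to\infty$, the unit mass of $\mathcal F(1_{|\beta|\le1}\,gF)$ concentrates at the origin.

Let $\eta(v_2,t_2)\ge0$ be continuous, with small support, with $\eta(0)>0$, and with nonnegative Fourier transform. For $G\in\mathcal C$, the integral of $\eta|\mathcal FG|^2$ over any region $\{|x|,|y|,|v_1|<\epsilon\}$ is an increasing function of the modes $G_n$. Since $e^{-\kappa\beta}gF_n\ge e^{-\kappa_0}1_{|\beta|\le1}\,gF_n$, it follows that for every fixed ball $B'$ centered at $0$ and all large $\lambda$,
$$\|u\|_{L^2(B')}\ge e^{-C\kappa_0}.\tag{5.9}$$

Suppose that $L$ were $G^s$ hypoelliptic at $0$. As in Lemma 4.3 of [8], we apply Baire's theorem. The Banach space of solutions in $L^2(B)$ would be the union over $j$ of the closed, convex, symmetric sets on which $\|\partial_z^Nu\|_{L^2(|Z|<1/j)}\le j^{N+1}N^{sN}$ for all $N\ge1$. Hence there would be a ball $B'$ such that
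$$\|\partial_z^Nu\|_{L^2(B')}\le C^{N+1}N^{sN}\|u\|_{L^2(B)}$$
for all solutions $u$ and all $N\ge1$. Our solutions satisfy $\partial_zu=i\lambda u$. Taking $N$ to be a small multiple of $\lambda^{1/s}$, and using (5.8) and (5.9), we would get
$$\lambda^{1/s}\le C\kappa_0=C\lambda^{19/20}\log^2\lambda .$$
This fails for large $\lambda$ when $s<20/19$. □

Propositions 5.1 and 5.2 together prove Theorem 1.3.
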